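# Semialgebraic range searching without the polylogarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that semialgebraic range searching among $n$ points in $\mathbb R^d$ can be done with $O(n)$ space and $O(n^{1-1/d})$ worst-case query time, in every fixed dimension. This removes the polylogarithmic factor in the bound of Agarwal, Matoušek and Sharir. For counting, we obtain query time $n^{1-1/d}/\log^{\Omega(1)}n$. The proof combines Wang's method of sharing data structures among tiny subproblems with a new substitute for optimal cuttings. That substitute also extends the best known semialgebraic Zarankiewicz bound to all o-minimal expansions of the real field, improving the known exponent in dimensions three and higher.

## 1. Results

Fix $d\ge2$ and $D\ge1$. A *range* is a subset of $\mathbb R^d$ defined by a Boolean formula in the signs of at most $D$ polynomials of degree at most $D$. We use the real RAM. Weights lie in a commutative semigroup with unit-cost addition.

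**Previous bounds with linear space.**

- For simplices, Matoušek [16] and Chan [7] achieve query time $O(n^{1-1/d})$. Chazelle's semigroup lower bound [9] is $\Omega(\sqrt n)$ for $d=2$ and $\Omega(n^{1-1/d}/\log n)$ in general.
- For simplex counting, Wang [20] achieves $n^{1-1/d}/\log^{\Omega(1)}n$.
- For general ranges in general dimension, the best bound I know is $O(n^{1-1/d}\log^B n)$, for a large constant $B$. It is due to Agarwal, Matoušek and Sharir [1], who describe it as almost settling a long-standing open problem. Matoušek and Patáková [17] gave a simpler proof.

We close the gap between simplices and general ranges.

**Theorem 1.** Fix $\varepsilon>0$. Any $n$ weighted points in $\mathbb R^d$ can be preprocessed in $O(n^{1+\varepsilon})$ expected time into a structure of size $O(n)$ with the following worst-case bounds.

**(a)** The total weight in a range is computed in $O(n^{1-1/d})$ time. Its points are reported in this time plus the output size.

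**(b)** The number of points in a range is computed in $O(n^{1-1/d}/\log^\kappa n)$ time, where $\kappa=\kappa(d,D)>0$.

No general position is assumed, and queries are deterministic.

**Theorem 2.** Fix $u$ and a relation on $\mathbb R^{d_1}\times\mathbb R^{d_2}$, with $d_1,d_2\ge2$, that is definable in an o-minimal expansion of the real field. If the bipartite graph it induces on $m$ points of $\mathbb R^{d_1}$ and $n$ points of $\mathbb R^{d_2}$ is $K_{u,u}$-free, then its number of edges is
$$O\Big(m^{\frac{d_2(d_1-1)}{d_1d_2-1}}\,n^{\frac{d_1(d_2-1)}{d_1d_2-1}}+m+n\Big).$$

For semialgebraic relations, Fox, Pach, Sheffer, Suk and Zahl [12] proved this with an extra $\varepsilon$ in the exponent, which Tidor and Yu [19] removed. For o-minimal relations, the planar case is due to Basu and Raz [6] and to Chernikov, Galvin and Starchenko [11].

The best general o-minimal bound I know has $2d_1-2$ in place of $d_1$. It follows from [11] and Anderson's cell decompositions [2]. For $d_1=d_2=3$ and $m=n$, Theorem 2 improves $n^{17/11}$ to $n^{3/2}$.

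**Method.** Wang [20] partitions twice, reaching subproblems of size $\log^\tau n$. These have so few combinatorial types that they can share fast data structures. This gains only a small power of $\log n$, so the partitions must lose almost nothing. His partitions use optimal cuttings, which are not known for algebraic surfaces when $d\ge3$.

We replace cuttings by *guards*. Vertical decomposition is expensive because it recurses on pairs consisting of a floor and a ceiling. We recurse on floors and ceilings separately. This gives no cells. Instead it gives $O(r^d)$ tests, each firing with probability $O(1/r)$, and a point depends on only $O(1)$ of them.

## 2. Tools

We use the following published results. Dimensions are constant throughout.

**(T1)** [5] Quantifier elimination, enumeration of realizable sign conditions, and computation of connected components take time polynomial in the number and degrees of the polynomials.

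**(T2)** [14] A class of $\{0,1\}$-valued functions of bounded VC-dimension has a prediction rule with the following property. For every target in the class and every distribution, the predictor obtained from $r$ independent labelled samples has expected error $O(1/r)$.

**(T3)** [15, 10] A finite set $U$ of linear forms on $\mathbb R^L$ has a *$\delta$-net* $H\subseteq U$ of size $O(\delta^{-1}\log(2/\delta))$: whenever more than $\delta|U|$ forms have strictly opposite signs on two vectors, some form in $H$ does. Also, given $h$ hyperplanes, a simplex in $\mathbb R^L$ can be cut into $O(q^L)$ simplices whose interiors each meet at most $h/q$ of them. Both objects can be found in polynomial time.

**(T4)** [13, 1, 4] For $N$ points and $1<r\le N$, one can find in expected polynomial time a nonzero polynomial $f$ of degree $O(r^{1/d})$ such that each component of $\mathbb R^d\setminus Z(f)$ contains at most $N/r$ points. For any nonzero $f$ of degree at most $e$, where $e\ge1$, there are $O(e^d)$ components. A bounded-degree hypersurface meets $O(e^{d-1})$ of them.

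**(T5)** [17] There is a constant $K$ with the following property. Given $N$ points and $r>1$, one can find in expected time $O(Nr^K)$ numbers $r_1,\dots,r_d\in[r,r^K]$ and a partition of the points into a set of size at most $r^K$ and $O(r^K)$ sets $P_{ij}$ with $|P_{ij}|\le N/r_i$. Each $P_{ij}$ comes with a semialgebraic set $S_{ij}\supseteq P_{ij}$, defined by $O(r^K)$ polynomials of degree $O(r^K)$. For each $i$, every range crosses (meets but does not contain) $O(r_i^{1-1/d})$ of the $S_{ij}$.

**(T6)** [12, Theorem 2.1] Suppose a bipartite graph on $P\times Q$ is $K_{u,u}$-free, and the neighbourhoods of the vertices of $Q$ induce $O(z^e)$ subsets on any $z$ vertices of $P$. Then it has $O(|P||Q|^{1-1/e}+|Q|)$ edges.

We also need a standard step from point location in arrangements, as in Meiser [18]. Call a linear form $f$ *ambiguous* for vectors $v_1,\dots,v_t$ if it is positive on one and negative on another. If $v$ is a combination of the $v_i$ with positive coefficients and $f$ is not ambiguous, then the signs of the $f(v_i)$ determine the sign of $f(v)$.

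**Rounding step.** Let $v$ lie in a simplex $\Delta\subset\mathbb R^L$, and let $H$ be a finite set of forms. Consider the polytope of all $w\in\Delta$ such that, for each $f\in H$, the value $f(w)$ is zero or has the sign of $f(v)$. If $v$ is not a vertex, take a line through $v$ in its minimal face, move in both directions to the boundary of that face, and recurse on both endpoints.

In $O(1+|H|)$ time this writes $v$ as a positive combination of at most $2^L$ vertices for which no form in $H$ is ambiguous. If $H$ is a $\delta$-net for $U$, at most $4^L\delta|U|$ forms in $U$ are ambiguous.

Below, $\Delta_0$ is a fixed simplex containing the unit $\ell_1$-ball. Any $v$ is brought into $\Delta_0$ by dividing by $1+\|v\|_1$.

## 3. The guard lemma

This section works in any o-minimal expansion of the real field. For Theorem 1, read "definable" as "semialgebraic".

A *colouring* of $\mathbb R^j$ is a definable map $(b,p)\mapsto c_b(p)$ into a finite set, where $b$ is a real vector of fixed length. The defining formula may have further parameters. Our constants depend only on the formula.

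Write $p=(x,y)\in\mathbb R^{j-1}\times\mathbb R$. A colouring is *convex* if every colour class of every map $c_b(x,\cdot)$ is an interval, possibly empty or a point. Colourings of the one-point space $\mathbb R^0$ count as convex.

Every colouring $c$ has a convex refinement $\hat c$: record also the index of the maximal monochromatic interval containing $y$. By o-minimality this index is uniformly bounded, and hence definable.

### Sides

Let $c$ be convex and $j\ge1$. A *side* is a triple $\sigma=(a,k,\pm)$, where $a$ is a parameter vector and $k$ is a colour. Put $I(x)=\{y:c_a(x,y)=k\}$.

Define a colouring $c^\sigma$ of $\mathbb R^{j-1}$ as follows. The value $c_b^\sigma(x)$ is the colour that $c_b(x,\cdot)$ takes on a nonempty final segment of $I(x)$ for the sign $+$, or on a nonempty initial segment for the sign $-$. Use an extra colour when $I(x)$ is empty.

For $p=(x,y)$, let
$$U_a(p)=\{y'\ge y:c_a(x,y')=c_a(p)\}.$$
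These sets are intervals with minimum $y$, so they are totally ordered by inclusion. Given a nonempty finite list $S$ of parameters, choose $a\in S$ with $U_a(p)$ smallest and put $\sigma^+(p)=(a,c_a(p),+)$. Define $\sigma^-(p)$ symmetrically. Two facts follow from the definitions and convexity.

**(F1)** With this choice of $a$, we have $c_b^{\sigma^+(p)}(x)=c_b(p)$ whenever $U_a(p)\subseteq U_b(p)$. In particular, this holds for all $b\in S$. The symmetric statement holds for $\sigma^-(p)$.

**(F2)** For any $b$, if $c_b^{\sigma^+(p)}(x)=c_b^{\sigma^-(p)}(x)=k$, then $c_b(p)=k$.

The *$S$-pattern* of $p$ is $(c_a(p))_{a\in S}$. By (F1), it is determined by $\sigma=\sigma^+(p)$ and the $S$-pattern of $x$ under $c^\sigma$. Induction, passing to convex refinements, gives the known bound (compare [3]):

**(F3)** There are $O(|S|^j)$ $S$-patterns in $\mathbb R^j$.

### Guards

Fix a finite parameter set $\Gamma$ and a probability distribution $\mu$ on it. A parameter $b$ *separates* $p,q$ if $c_b(p)\ne c_b(q)$. The *length* $\ell(p,q)$ is the $\mu$-probability of this event.

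A *test* is a pair of points together with a colouring. It *fires* on $b$ if $b$ separates the pair. A *batch of dimension $j$* is a set of tests sharing one convex colouring of $\mathbb R^j$.

For a convex colouring $c$ of $\mathbb R^d$, an *$r$-system* consists of:

- one batch of $O(r^d)$ tests with colouring $c$;
- for each $1\le j<d$, a collection of $O(r^{d-j})$ batches of dimension $j$, each with $O(r^j)$ tests.

The lower-dimensional colourings arise from $c$ by repeating the operation $c\mapsto\widehat{c^\sigma}$. An $r$-system has $O(r^d)$ tests in total.

**Lemma 3 (guard lemma).** Let $c$ be a convex colouring of $\mathbb R^d$, where $d\ge0$. Let $P$ be a finite multiset of points and $r\ge1$ an integer. Let $S$ consist of $O(r)$ fixed members of $\Gamma$ and $r$ independent samples from $\mu$. Divide $P$ into classes by $S$-pattern.

One can choose a representative in each class, an $r$-system, and for each $p\in P$ a set of $O(1)$ of its tests, called the *guards* of $p$, with the following properties. Here $\rho(p)$ denotes the representative of the class of $p$.

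1. Every $b\in\Gamma$ that separates $p$ from $\rho(p)$ fires a guard of $p$.
2. $\displaystyle\mathbb E\sum_{p\in P}\big(\ell(p,\rho(p))+\text{total length of the guards of }p\big)=O(|P|/r).$

*Proof.* We use induction on $d$. For $d=0$, no tests are needed.

*Representatives.* In each class choose a member minimizing the sum of the lengths to the other members.

For each colour $k$, the functions $b\mapsto[c_b(p)=k]$, indexed by $p$, have bounded VC-dimension by (F3). Apply (T2) to each colour, using the $r$ random samples. Let $e(p)$ be the sum of the prediction errors for target $p$. Then $\mathbb E\,e(p)=O(1/r)$.

Points in the same class receive the same predictors, so $\ell(p,q)\le e(p)+e(q)$ within a class. Comparing the representative with the member minimizing $e$ gives
$$\mathbb E\sum_p\ell(p,\rho(p))\le2\,\mathbb E\sum_pe(p)=O(|P|/r).\tag{1}$$

*Construction.* For a side $\sigma$, let $P_\sigma$ be the multiset of projections $x$ of those $p=(x,y)\in P$ with $\sigma\in\{\sigma^+(p),\sigma^-(p)\}$. Only $O(r)$ sides occur, and $\sum_\sigma|P_\sigma|=2|P|$. Apply the induction hypothesis to each $P_\sigma$, with colouring $\widehat{c^\sigma}$, fixed list $S$, and fresh samples.

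Consider a class of $P_\sigma$. Its representative $x'$ is the projection of some $p'\in P$. Since $\Gamma$ is finite, there is a point $z=(x',y'')$ with
$$c_b(z)=c_b^\sigma(x')\quad\text{for all }b\in\Gamma.$$
Give this class the test $(z,\rho(p'))$. By (F3), there are $O(r\cdot r^{d-1})$ new tests. Together with the recursive systems, they form an $r$-system.

For each of its two sides $\sigma$, a point $p=(x,y)$ receives the guards of $x$ in $P_\sigma$ and the new test of the class of $x$. Thus it has $O(1)$ guards.

If $x$ is in the class of $x'$, then (F1) gives
$$c_a(p)=c_a^\sigma(x)=c_a^\sigma(x')=c_a(p')\quad\text{for all }a\in S.$$
Hence $\rho(p')=\rho(p)$, and the new test is $(z,\rho(p))$.

*Property 1.* Suppose no guard of $p$ fires on $b$. For both sides $\sigma$ of $p$,
$$c_b^\sigma(x)=c_b^\sigma(x')=c_b(z)=c_b(\rho(p)),$$
where the first equality holds by induction. Now (F2) gives $c_b(p)=c_b(\rho(p))$.

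*Property 2.* The inherited guards contribute $O(|P|/r)$ by induction. A new guard of $p$ can fire only if
$$c_b^\sigma(x')\ne c_b^\sigma(x),\qquad c_b^\sigma(x)\ne c_b(p),\qquad\text{or}\qquad c_b(p)\ne c_b(\rho(p)).$$
The first event contributes $O(|P|/r)$ by induction, and the third does so by (1).

For $\sigma=\sigma^+(p)$, the second event requires $U_b(p)$ to be strictly smaller than $U_a(p)$ for all $r$ samples $a$, by (F1). When $b$ is an independent sample from $\mu$, symmetry bounds this probability by $1/(r+1)$. The lower side is symmetric. ∎

**Computation.** In the semialgebraic case, the construction takes time polynomial in $|P|$, $|\Gamma|$ and $r$.

To specify $y''$, take the smallest of the nested intervals
$$\{y\in I(x'):c_b(x',y)=c_b^\sigma(x')\},\qquad b\in\Gamma.$$
Choose its midpoint if it is bounded, the point in it at distance one from its endpoint if it is a ray, and $0$ otherwise. Thus $y''$ is a semialgebraic function of $O(1)$ stored reals, and we represent it by those reals.

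Projection discards $y''$, so these descriptions never become nested, even when the lemma is applied again to auxiliary points. By (T1), every test takes $O(1)$ space and is evaluated in $O(1)$ time.

**Corollary 4.** Let $E$ be a set of pairs, each of length at most $1/(8r)$. There are a subset $E'$ with $|E'|\ge|E|/2$ and an $r$-system whose tests all have length $O(1/r)$, with the following property. Each pair in $E'$ has $O(1)$ guards, and every $b\in\Gamma$ that separates the pair fires one of them.

*Proof.* Apply Lemma 3 to the endpoints, with no fixed samples. The expected number of pairs whose endpoints lie in different classes is at most $|E|/8$. For a large constant $A$, the expected number having an endpoint with a guard longer than $A/r$ is also at most $|E|/8$.

With probability at least $1/2$, at least half the pairs have neither defect. Repeat until this happens. Keep these pairs, give them the guards of their endpoints, and discard all tests longer than $A/r$. A parameter separating a kept pair separates one endpoint from their common representative. ∎

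## 4. Proof of Theorem 2

Let the vertex classes be $P$ and $Q$, of sizes $m$ and $n$. By (F3) and (T6), any $P'\subseteq P$ and $Q'\subseteq Q$ span
$$O(|P'||Q'|^{1-1/d_2}+|Q'|)\tag{2}$$
edges, and the symmetric bound also holds. These bounds give $O(m+n)$ when $m\ge n^{d_1}$ or $m^{d_2}\le Cn$, for any fixed $C$.

Otherwise put
$$r=\big\lfloor\theta\,(m^{d_2}/n)^{1/(d_1d_2-1)}\big\rfloor.$$
Here $\theta$ is a small constant, and $C$ is then chosen so that $r\ge1$. Since $m<n^{d_1}$, we have $r^{d_1}\le\theta^{d_1}m$ and $r\le n$.

Apply Lemma 3 with $\Gamma=Q$, the uniform distribution, and the convex refinement of adjacency. For a suitable constant $A$, some outcome has at least $m/2$ *good* points $p$, meaning that $(p,\rho(p))$ and all guards of $p$ have length at most $A/r$.

Let $P'$ consist of the good points whose class contains at least $u$ good points. There are $O(r^{d_1})$ classes, so $|P'|\ge m/4$ when $\theta$ is small.

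Take $u$ good points in one class. All but $uAn/r$ neighbours of the representative are adjacent to all $u$ points. Since there is no $K_{u,u}$, the representative has fewer than $u+uAn/r=O(n/r)$ neighbours.

For an edge $(p,q)$ with $p\in P'$, either $q$ is adjacent to $\rho(p)$ or $q$ fires a guard of $p$. These edges are therefore covered by $O(r^{d_1})$ products $P_i\times Q_i$, one for each class or test involved, with $\sum_i|P_i|=O(m)$ and $|Q_i|=O(n/r)$. By (2), their number is
$$O\big(m(n/r)^{1-1/d_2}+nr^{d_1-1}\big)=O\Big(m^{\frac{d_2(d_1-1)}{d_1d_2-1}}n^{\frac{d_1(d_2-1)}{d_1d_2-1}}\Big).$$

Delete $P'$ and repeat until $m^{d_2}\le Cn$. The bounds form a geometric series, and the remaining graph has $O(n)$ edges. ∎

## 5. Finding separated pairs

From now on colourings are semialgebraic. "Average" refers to $b\sim\mu$. Every structure in this section is correct for *all* $b\in\Gamma$ and is built in expected time polynomial in its size parameters and $|\Gamma|$. The letter $B$ denotes a sufficiently large constant.

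We first allow polylogarithmic losses.

**Lemma 5.** Let $E$ consist of $N$ pairs in $\mathbb R^j$, each of length at most $1/t$ under a convex colouring, where $j,t\ge1$. Put $\Lambda=\log(4Nt)$. A structure of size $O((N+t^j)\Lambda^B)$ lists the pairs separated by $b$ in average time $O((N/t+t^{j-1})\Lambda^B)$.

*Proof.* We use induction on $j$. Put $E_0=E$ and $t_i=t/C^i$, for a large constant $C\ge8$. If $t_i<C$, store $E_i$ for scanning and stop. Scanning it costs $O(|E_i|/t_i)$.

Otherwise apply Corollary 4 repeatedly, with $r=\lfloor t_i/8\rfloor$, until every pair in $E_i$ has guards. This takes $O(\log(2+|E_i|))$ applications. For large $C$, all resulting tests have length at most $1/t_{i+1}$.

Let $E_{i+1}$ be the union of the batches of dimension $j$. Then $|E_{i+1}|=O(t_i^j\log(2+|E_i|))$, so inductively $|E_{i+1}|=O(t_i^j\Lambda)$. For each $1\le h<j$ there are $O(\Lambda t_i^{j-h})$ batches of dimension $h$, each of size $O(t_i^h)$. Store these by the induction hypothesis. When $j=1$ there are none.

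A query processes the stages from last to first. At stage $i$, it already knows the separated pairs in $E_{i+1}$. It queries the lower-dimensional batches and so learns all firing tests. It then checks the pairs of $E_i$ that these tests guard, removing duplicates by marking.

Each pair has $O(1)$ guards, each firing with probability $O(1/t_i)$. The stage therefore takes average time $O(|E_i|/t_i)+t_i^{j-1}\Lambda^{O(1)}$ and space $O(|E_i|)+t_i^j\Lambda^{O(1)}$. Summing over the $O(\Lambda)$ stages proves the lemma. ∎

A *packet* is a nonempty set of pairs. It is either always *active*, or active exactly when one specified test fires.

**Lemma 6.** Consider $N$ pairs in $\mathbb R^d$ of total length $W$ under a convex colouring, and an integer $s\ge1$. Put $\Lambda=\log(4N)$. There are packets of size at most $s$ with the following properties.

1. Each pair lies in $O(1)$ packets, and each separated pair lies in an active packet.
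2. The average number of active packets is $O(1+(N/s)^{1-1/d}+W\Lambda/s)$.
3. The active packets can be listed in average time $O((1+(N/s)^{1-1/d}+W/s)\Lambda^B)$, using space $O(N+(N/s)\Lambda^B)$.

*Proof.* Suppose $N'>s$ pairs remain, and let $\lambda$ be their median length. Then $\lambda N'\le2W$. If $\lambda>1/8$, put them into $O(N'/s)=O(W/s)$ always-active packets and stop.

Otherwise let
$$r=\big\lfloor\min\{(N'/s)^{1/d},\,1/(8\lambda)\}\big\rfloor\ge1,$$
with $1/0=\infty$. Apply Corollary 4 to the pairs of length at most $\lambda$. At least $N'/4$ pairs receive guards. For each test, divide the pairs it guards into as few packets of size at most $s$ as possible, activated by that test. Remove the guarded pairs.

This round creates $O(r^d+N'/s)=O(N'/s)$ packets. The average number active is
$$O\big(N'/(sr)\big)=O\big((N'/s)^{1-1/d}+W/s\big).$$
Lemma 5, applied to each batch, lists the firing tests in average time $r^{d-1}\Lambda^{O(1)}$ and space $r^d\Lambda^{O(1)}$.

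Repeat until at most $s$ pairs remain, and put those into one always-active packet. There are $O(\Lambda)$ rounds, and $N'$ decreases geometrically. Summing gives the bounds. ∎

The term $(N/s)^{1-1/d}$ in Property 2 has no logarithmic factor. This lets us apply Wang's scheme of two rounds followed by shared structures. Related uses of tiny subproblems appear in Chan and Zheng [8].

**Proposition 7.** There is a constant $\tau>0$, depending only on the convex colouring, such that the following holds with $s=\lceil\log^\tau N\rceil$. Any $O(N)$ pairs of total length $W$ can be stored in $O(N)$ space so that the pairs separated by $b$ are found in average time
$$O\big((N^{1-1/d}+Ws^{-1/d})/s^{1/3}\big).$$
They are returned as pointers to disjoint lists. Each list comes with its size and the ordered pair of endpoint colours common to its members.

*Proof.* We may assume that $N$ is large.

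*Two rounds.* Apply Lemma 6 with packet size $s_1=s\lceil\log N\rceil^{2B+d}$. This uses $O(N)$ space and average listing time $O((N/s)^{1-1/d}+W/s)$.

Inside each packet $G$, apply Lemma 6 again with packet size $s$. Use $\mu$ conditioned on $G$ being active, or any distribution if that event has probability zero. This takes $O(|G|)$ space, since $\log^B(4s_1)\le s$.

Let $W_G$ be the total length of $G$ under its conditional distribution. Each pair is in $O(1)$ packets, so $\sum_G\mu(G\text{ active})W_G=O(W)$. Also, by Property 2 and the choice of $s_1$,
$$\sum_G\mu(G\text{ active})\,(s_1/s)^{1-1/d}=O\big((N/s)^{1-1/d}+W/s\big).$$

Call the second-round packets *tiny*. Regard a tiny packet as active when both it and its parent are active. The active tiny packets are listed in average time
$$\big((N/s)^{1-1/d}+W/s\big)(\log\log N)^{O(1)}.\tag{3}$$

*Removing duplicates.* Order the $O(1)$ tiny packets containing each pair. A separated pair is *owned* by the first active one.

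By (T1), the pairs owned by a tiny packet, and their colours, are determined by the signs of $O(s)$ bounded-degree polynomials in $b$. There are $O(1)$ polynomials per pair, and we store their coefficients with the packet. View them as linear forms in the vector $v$ of monomials of $b$. This vector has constant dimension.

*Decision trees.* Build a decision tree for the signs of these forms. At a node with a set $U$ of undetermined forms, take a $\delta$-net $H$ for a small constant $\delta$. Apply the rounding step to $v$, $H$ and $\Delta_0$.

There are $O(1)$ possible outcomes, since each vertex can be named by a subset of $H$ and of the facets of $\Delta_0$. Each outcome determines the signs of at least half of $U$. The tree therefore has depth $O(\log s)$ and size $s^{O(1)}$. At each leaf, store the lists of owned pairs, grouped by colours, and their sizes.

*Sharing.* The tree refers to forms and pairs only by their indices within the packet. It contains no real numbers and has a description of $s^{O(1)}$ bits, with exponent independent of $\tau$. For small $\tau$, there are at most $2^{s^{O(1)}}\le\sqrt N$ different trees. Store each one once, in total space $o(N)$.

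A query follows the shared tree while reading coefficients from the packet. This takes $O(\log s)$ time per active tiny packet. The stated bound follows from (3), because $1-1/d\ge1/2$. ∎

## 6. Range searching for a known query distribution

We next build a purely combinatorial partition tree. A query never examines its geometric cells. Say that $b$ *splits* a set if it separates two of its points.

**Lemma 8.** Let $P$ consist of $N$ points, and let $s=\lceil\log^\tau N\rceil$. In expected time polynomial in $N$ and $|\Gamma|$, one can construct:

1. a rooted tree with $O(N)$ nodes and leaf set $P$, such that the nodes split by any $b\in\Gamma$ have $O(N^{1-1/d})$ children in total;
2. a partition of $P$ into $O(N/s)$ blocks of size $O(s)$, of which any $b\in\Gamma$ splits $O((N/s)^{1-1/d})$.

Here a node is identified with the set of leaves below it.

*Proof.* Each $c_b$ is determined by the signs of $O(1)$ bounded-degree polynomials $g$. Choose $\xi>0$ smaller than every nonzero $|g(p)|$, over all $b\in\Gamma$ and $p\in P$. The values $g(p)\pm\xi$ are nonzero, and their signs determine the sign of $g(p)$.

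For this construction only, perturb the points without changing the signs of $g\pm\xi$. Any connected set containing the perturbed copy of a set split by $b$ then meets one of $O(1)$ bounded-degree hypersurfaces depending on $b$.

Choose the perturbation so that no nonzero polynomial of any degree $e$ vanishes at $\binom{e+d}{d}$ points. This requires at most $2^N$ determinants, each of degree $N^{O(1)}$, to be nonzero. By the Schwartz–Zippel lemma, a random perturbation with $2^{O(N)}$ choices per coordinate succeeds with probability at least $1/2$.

Let $C$ be a large constant, and suppose $N'\ge2C$ points remain. Put $h=\lfloor\log_2(N'/C)\rfloor$ and $N_j=N'/2^j$. For $1\le j\le h$, obtain $f_j$ from (T4) with $r=2^j$. The *level-$j$ cells* are the components of $\mathbb R^d\setminus Z(f_1\cdots f_j)$, and level $0$ consists of $\mathbb R^d$.

The cells are nested, and $f_1\cdots f_j$ has degree $O(2^{j/d})$. Hence level $j$ has $O(2^j)$ cells, each with at most $N_j$ points, and any $b$ splits $O(2^{j(1-1/d)})$ of them.

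Postpone the points on $Z(f_1\cdots f_h)$. For every $j$, also postpone the points in level-$j$ cells containing at most $N_j^{3/4}$ of the $N'$ points. The number postponed is
$$O(2^h)+\sum_{j\le h}O(2^jN_j^{3/4})=O(N'C^{-1/4})\le N'/2.$$
If this inequality fails, restart with a new perturbation.

The cells containing surviving points form a tree. Attach those points as leaves below level $h$. A level-$j$ node has at most $2N_j^{1/4}$ children for $j<h$, and at most $2C$ for $j=h$. The total number of children of split nodes is therefore
$$\sum_{j\le h}O\big(2^{j(1-1/d)}N_j^{1/4}\big)=O\big((N')^{1-1/d}\big).$$
Take as blocks the nodes at the first level with $N_j\le\max(s,2C)$.

Repeat on the postponed points. Finally, join the $O(\log N)$ trees and the last $O(1)$ points under a new root, making those last points singleton blocks. The bounds sum geometrically, apart from additive $O(\log N)$ terms, which are absorbed. ∎

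**Corollary 9.** For a convex colouring, a structure of size $O(N)$ partitions $P$, given $b\in\Gamma$, into $O(N^{1-1/d})$ monochromatic tree nodes in average time $O(N^{1-1/d})$.

*Proof.* Choose a point in each node of the tree from Lemma 8. For each tree edge, form the pair of chosen points. If this pair is separated, the parent is split. Thus every $b$ separates $O(N^{1-1/d})$ pairs, and Proposition 7 lists them within the required time.

A node is split exactly when some edge below it is separated. Mark the split nodes by walking upward from the separated edges, stopping at nodes already marked. Return the unmarked children of marked nodes, or the root if nothing is marked. ∎

We now reduce all real queries to a finite set $\Gamma$. The next lemma is an algorithmic relative of the test-set lemma in [7]. Let $L=\binom{D+d}{d}$ and $\eta=1/(8L)$. Identify a point $p$ with the linear form $g\mapsto g(p)$ on the space $\mathbb R^L$ of polynomials of degree at most $D$.

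**Lemma 10.** For $N$ points, one can construct in polynomial time a set $\mathcal T$ of $N^{O(1)}$ polynomials and a structure of size $O(N)$ with the following property. Given $g$, it deterministically finds in $O(N^{1/2-\eta})$ time a list of $2^L$ members of $\mathcal T$, of which $g$ is a positive combination, and for which only $O(N^{1/2-\eta})$ points are ambiguous.

The output is determined by the signs of $N^{O(1)}$ explicitly computable bounded-degree polynomials in the coefficients of $g$.

*Proof.* Take an $N^{-1/2-\eta}$-net $H$, of size $O(N^{1/2+\eta}\log N)$. Cut $\Delta_0$ by (T3), using the zero hyperplanes of $H$ and $q=N^{3\eta}$. With each simplex, store the forms of $H$ that take both signs on it. The space is $O(q^L+q^{L-1}|H|)=O(N)$.

Scale $g$ into $\Delta_0$ and find a simplex containing it by scanning, in time $O(q^L)=O(N^{3/8})$. Apply the rounding step to this simplex and its list, in time $O(N^{1/2-2\eta}\log N)$. Repeat vertices if necessary to obtain exactly $2^L$.

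No form of $H$ is ambiguous, so the net property bounds the number of ambiguous points. Let $\mathcal T$ consist of all vertices determined by the hyperplanes of $H$ and the facets of the cutting.

The rounding step visits $O(1)$ vectors. Once the signs of the coefficients of $g$ are fixed, each is a bounded-degree rational function of $g$, specified by $O(1)$ stored hyperplanes. All comparisons therefore come from a list of $N^{O(1)}$ bounded-degree polynomials. ∎

Fix this structure. Round each polynomial of a range $\gamma$, padding to $D$ polynomials if necessary. This gives a tuple
$$b(\gamma)\in\Gamma:=\mathcal T^{D2^L}.$$
Let $c_b$ be the convex refinement of the sign vector of the polynomials in $b$.

The colour of a point tells us whether it is ambiguous for one of the $D$ lists. If it is not, the colour and the Boolean formula determine whether it lies in $\gamma$. Put $\chi(p)=1$ if $p$ is unambiguous and lies in $\gamma$, and $\chi(p)=0$ otherwise.

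Let $\kappa=\tau/3$. Write $Q(N)=N^{1-1/d}$ for part (a) of Theorem 1, and $Q(N)=N^{1-1/d}/\log^\kappa(2N)$ for part (b). Reporting times below exclude writing the output.

**Proposition 11.** For every distribution $\mu$ on $\Gamma$, one can build in expected time $N^{O(1)}$ a structure of size $O(N)$ that answers every range $\gamma$ correctly in time at most $T(b(\gamma))$. The function $T$ is computable in polynomial time and satisfies
$$\max_bT(b)=O(N),\qquad\mathbb E_{b\sim\mu}T(b)=O(Q(N)).$$

*Proof.* For (a), use Corollary 9. Store the total weight of each node, and store the points in leaf order. Take every returned node with $\chi=1$ in full. Test the points in ambiguous nodes individually. There are $O(N^{1/2-\eta})$ such points.

For (b), take the blocks from Lemma 8 and choose a leader in each. Let $\pi(p)$ be the leader of the block of $p$. Then
$$|P\cap\gamma|=\sum_p\chi(\pi(p))+\sum_p\big(\chi(p)-\chi(\pi(p))\big)+\#\{\text{ambiguous points in }\gamma\}.$$

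- For the first sum, apply Corollary 9 to the $O(N/s)$ leaders, weighted by block size, with the same $c$, $\Gamma$ and $\mu$. This takes average time $O((N/s)^{1-1/d})$.
- For the second sum, apply Proposition 7 to the pairs $(p,\pi(p))$. Only split blocks contain separated pairs, so $W=O(N^{1-1/d}s^{1/d})$. The sizes and colours of the returned lists determine the sum. The average time is $O(N^{1-1/d}/s^{1/3})$.
- For the last term, the first structure identifies the ambiguous leaders, and we scan their blocks. Every other ambiguous point belongs to a separated pair with an unambiguous leader, so we read it from a list with those colours. Testing all these points takes $O(sN^{1/2-\eta})$ time.

Each bound is $O(Q(N))$. After rounding, the original coefficients are used only to test individual points. Taking the maximum over the $O(1)$ possible Boolean formulas therefore gives a time bound $T(b)$, which we compute by simulation. Finally, abandon any query that exceeds $N$ steps and scan $P$ instead. This ensures $T=O(N)$ at a constant-factor cost. ∎

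## 7. Proof of Theorem 1

**Lemma 12.** Fix $0<\delta<1$ and $\varepsilon>0$. For $n$ points, one can build in expected time $O(n^{1+\varepsilon})$ a structure of size $O(n)$, with disjoint leaf sets $P_v$ of size at most $n^\delta$. In time $O(Q(n))$, it reduces any query $\gamma$ to queries on a set $V(\gamma)$ of leaves satisfying
$$\sum_{v\in V(\gamma)}Q(|P_v|)=O(Q(n)).$$

*Proof.* Apply (T5) recursively with the fixed value $r=n^\zeta$, for a sufficiently small constant $\zeta>0$. Give the root nominal size $n$. A child $P_{ij}$ of a node of nominal size $\nu$ receives nominal size $\nu/r_i$. Nominal sizes bound actual sizes. Discard empty children.

Make a node a leaf when its nominal size is at most $n^\delta$. The depth is constant, and leaves have nominal size at least $n^{\delta/2}$.

A partition and its children's total weights occupy $r^{O(1)}$ space. If a non-leaf node has fewer points than this bound, store its points for scanning instead of partitioning it. The total space is then $O(n)$.

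A query recurses into crossed children, adds the contained children, and scans the exceptional set. By (T1), it spends $r^{O(1)}$ time per non-leaf node.

By (T5), the sum of $\nu^{1-1/d}$ over visited nodes grows by at most a constant factor per level. It is thus $O(n^{1-1/d})$ overall. Consequently only $O(n^{(1-\delta)(1-1/d)})$ non-leaf nodes are visited, which costs $O(Q(n))$ for small $\zeta$. The bound for leaves follows because their nominal sizes satisfy $\log\nu=\Theta(\log n)$. ∎

**From average to worst case.** Apply Lemma 12 with $\delta=1/4$, and fix the rounding structure of Lemma 10 at every leaf. The *type* of a range $\gamma$ consists of $V(\gamma)$ and the rounded tuples $b_v(\gamma)$ for $v\in V(\gamma)$.

For each Boolean formula, (T1) and Lemma 10 show that the type is determined by the signs of $n^{O(1)}$ polynomials of degree $n^{O(1)}$ in the constantly many coefficients of $\gamma$. Hence there are $n^{O(1)}$ types, and we can enumerate them in polynomial time.

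We now use multiplicative weights, as in the partition trees of Chan and Wang [7, 20]. Let $M=O(n^{1/4})$ bound the maximum cost in Proposition 11 at any leaf. Let $q_v=O(Q(|P_v|))$ be its bound on the average cost at leaf $v$.

Give every type weight $1$, and process the leaves in any order. At leaf $v$, choose a type among those visiting $v$ with probability proportional to its current weight, and let $\mu_v$ be the resulting distribution of $b_v$. If no type visits $v$, use any distribution.

Build the structure of Proposition 11 for $\mu_v$, with cost function $T_v$. Multiply the weight of each type visiting $v$ by
$$\frac{1+T_v(b_v)/M}{1+q_v/M}.$$

Since $\mathbb E_{\mu_v}T_v\le q_v$, the total weight never increases. Every final weight is therefore at most $n^{O(1)}$. Take logarithms, using $1+x\ge2^x$ on $[0,1]$ and $1+x\le e^x$. For every range $\gamma$, we obtain
$$\sum_{v\in V(\gamma)}T_v(b_v(\gamma))=O\Big(\sum_{v\in V(\gamma)}q_v+M\log n\Big)=O(Q(n)).$$
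This gives linear space and worst-case query time $O(Q(n))$, with expected preprocessing time $O(n^A)$ for some constant $A>1$.

**Reducing the preprocessing time.** As in [20], use this structure only on small subsets. Apply Lemma 12 once more, with $\delta=\min\{1/2,\varepsilon/A\}$, and build the preceding structure at every leaf. The space remains $O(n)$ and the query time remains $O(Q(n))$. The expected preprocessing time is
$$O\Big(n^{1+\varepsilon}+\sum_v|P_v|^A\Big)=O(n^{1+\varepsilon}).$$
This proves both parts of Theorem 1. ∎
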